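\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\euc}{\mathbb{E}}
\newcommand{\Rips}{{\mathcal R}}
\newcommand{\Quasi}{{\mathcal Q}}
\newcommand{\Del}{{\mathcal D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\df}[1]{\textbf{{#1}}}
\newcommand{\abs}[1]{\mathopen|#1\mathclose|}

\begin{document}

\title{THE HOMOTOPY TYPES OF QUASI-RIPS COMPLEXES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rips complex of a finite set in Euclidean space $\euc^n$ can have homology
in arbitrarily high degree. If edges are detected with a little uncertainty,
even a planar set can produce a nearly arbitrary fundamental group. We determine
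exactly what these `quasi'-Rips complexes retain of the ambient dimension.

For every $n$ and every sufficiently small uncertainty, a connected finite
complex has the homotopy type of a quasi-Rips complex in $\euc^n$ if and only if
it can be built from a point by attaching $n$ cones in succession. In the plane
this holds up to uncertainty ratio $\sqrt2$ and fails beyond it. The obstruction
also applies to ordinary Rips complexes, at every scale and with no sampling
hypothesis. In particular, in a Rips complex in $\euc^n$ every product of $n+1$
cohomology classes of positive degree vanishes, although a product of $n-1$ need
not. The same classification describes the ordinary Rips complexes of
high-dimensional point clouds lying close to an $n$-plane.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a finite set of points in $\euc^n$. Its \df{Rips complex} $\Rips(X)$
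has a simplex for every subset of diameter at most $1$; other scales are obtained
by rescaling $X$. This is a \df{flag complex}: a set of vertices spans a simplex
as soon as each pair spans an edge. It can therefore be computed from proximity
data alone, which accounts for its use in data analysis and in sensor networks.

The \v{C}ech complex of $X$ has the homotopy type of a subset of $\euc^n$, but the
Rips complex need not. Spheres of every dimension already occur for $n=2$. When $X$
is a dense sample of a well-behaved shape and the scale is small, $\Rips(X)$
recovers that shape \cite{ALS,Hausmann,Latschev}. Much less is known about what
$\Rips(X)$ can be in general.

Chambers, de Silva, Erickson and Ghrist \cite{CDEG} approached this question through
the \df{projection} $p\colon\Rips(X)\to\euc^n$, which is linear on simplices and
sends each vertex to its position. Its image is the \df{shadow}. They proved that
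for $n=2$ the projection onto the shadow is an isomorphism on $\pi_1$, so that
planar Rips complexes have free fundamental group, and that it fails to be one for
$n\geq4$. Adamaszek, Frick and Vakili \cite{AFV} proved surjectivity on $\pi_1$ for
$n=3$. They also showed that every finite polyhedron in $\euc^n$ is homotopy
equivalent to a Rips complex in $\euc^n$. Further work concerns Betti numbers
\cite{Goff}, planar pseudomanifolds \cite{AFV,SK}, and limits of shadows \cite{KMM}.

Real networks do not detect proximity exactly. A \df{quasi-Rips complex} of
\df{ratio} $c\geq1$ on $X$ is a flag complex with vertex set $X$ in which all pairs
at distance at most $1$ are edges and all edges have length at most $c$. The
remaining pairs may be joined or not, arbitrarily. This is the model of
\cite{Barriere,CDEG,Kuhn}, up to a convention at distance exactly $c$ which affects
none of our results. It is shown in \cite{CDEG} that, for any $c>1$, every finitely
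presented group is a free factor of the fundamental group of a planar quasi-Rips
complex. One might suspect that uncertainty erases every trace of the ambient
dimension.

We show that exactly one trace survives. The \df{cone length} $\cl(K)$ of a connected
finite complex $K$ is the number of cones that must be attached in succession,
starting from a point, to reach the homotopy type of $K$. The bases of the cones are
arbitrary finite complexes, so cone length places no bound on dimension, Betti
numbers or torsion. It does bound the number of factors in a nonzero cup product.
Put
\[
  c_1=2,\qquad c_n=\sqrt{\frac{n}{n-1}}\quad(n\geq2).
\]
The principal results are the following.

\begin{enumerate}
\item
Every connected quasi-Rips complex in $\euc^n$ of ratio at most $c_n$ has cone
length at most $n$ (Theorem~\ref{thm:main}).
\item
Conversely, every connected finite complex of cone length at most $n$ is homotopy
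equivalent to a quasi-Rips complex in $\euc^n$, for every ratio $c>1$. This
classifies the homotopy types for $1<c\leq c_n$ (Theorem~\ref{thm:class}).
\item
The threshold $c_n$ is sharp for $n=1,2$, and $c_n-1$ has the right order for all
$n$. For large $c$, the greatest possible cone length has order $c^n$
(Proposition~\ref{prop:large} and Corollary~\ref{cor:sharp}).
\item
Ordinary Rips complexes in $\euc^n$ have cone length at most $n$, and this is best
possible to within one (Corollary~\ref{cor:rips}).
\item
The ordinary Rips complexes of point sets close to an $n$-plane, in arbitrary
ambient dimension, realize exactly the homotopy types of cone length at most $n$.
The bound on cup products persists near a curved $n$-manifold
(Theorem~\ref{thm:flat} and Proposition~\ref{prop:curved}).
\end{enumerate}

The main step is (1). We compare the complex with the Delaunay triangulation of $X$,
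rather than with its shadow, and rebuild it as a family of spaces over that
triangulation whose fibers over the vertices are contractible. Three ingredients
come from earlier work. The variance computation in \S\ref{sec:cover} is the one used
for $\pi_0$ in \cite[Proposition 5.1]{CDEG}. The use of Voronoi cells to reduce a
cover to an $n$-dimensional one goes back to Edelsbrunner \cite{Edelsbrunner}. In
(2), the clusters of points at the corners of a simplex are taken from
\cite[Theorem 4.1]{CDEG}. Cup-length and category have been proposed as persistent
invariants of Rips filtrations in \cite{MSZ}; we know of no published bound for them
by the ambient dimension that holds at all scales.

\section{Quasi-Rips complexes and Delaunay triangulations}
\label{sec:background}

Balls $B(v,r)$ are closed, and contractible spaces are nonempty. If $S$ is a set of
vertices of a simplicial complex $L$, then $L[S]$ is the induced subcomplex. A
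component of a quasi-Rips complex is again one, so we concentrate on connected
complexes. It is convenient to let several vertices of a quasi-Rips complex occupy
the same position. The examples we construct do not use this freedom.

\subsection{Cone length}

\begin{definition}
A connected finite complex $K$ has $\cl(K)\leq n$ if there are finite complexes
$K_0,\dots,K_n$ such that $K_0$ is contractible, $K_n\simeq K$, and each $K_j$ with
$j\geq1$ is homotopy equivalent to the mapping cone $K_{j-1}\cup_f CA$ of a map
$f\colon A\to K_{j-1}$ from a nonempty finite complex.
\end{definition}

Apart from the finiteness requirement, this is Ganea's description of the strong
Lusternik--Schnirelmann category \cite{Ganea}; see \cite{CLOT} for background. We need
only two elementary facts.

\begin{lemma}
\label{lem:glue}
Let $Y$ be a connected compact polyhedron. Suppose that $Y'$ is obtained from $Y$ by
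attaching finitely many contractible compact polyhedra $B_i$ along maps defined on
nonempty subpolyhedra $A_i\subseteq B_i$. Then $\cl(Y')\leq\cl(Y)+1$.
\end{lemma}

\begin{proof}
Homotopic attaching maps give homotopy equivalent spaces. We may therefore assume
that chosen points $a_i\in A_i$ are all sent to the same point of $Y$. Then $Y'$ is
obtained by attaching $B=\bigvee B_i$ along $A=\bigvee A_i$. Since $B$ and $CA$ are
both contractible, they are homotopy equivalent rel $A$
\cite[Proposition 0.19]{Hatcher}. So $Y'$ has the homotopy type of the mapping cone.
\end{proof}

Attaching cells one dimension at a time to a spanning tree shows that
$\cl(K)\leq\dim K$.

\begin{lemma}
\label{lem:cup}
If $\cl(K)\leq n$, then every cup product of $n+1$ classes of positive degree in $K$
is zero, for any coefficient ring.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $K=K'\cup_f CA$ with $\cl(K')\leq n-1$. By induction the
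product of the first $n$ classes vanishes on $K'$, so it comes from $H^*(K,U')$, where
$U'$ is the complement of the cone point. The last class comes from $H^*(K,U)$, where
$U$ is the open cone. The whole product comes from $H^*(K,U'\cup U)=0$.
\end{proof}

Thus the torus $T^m$ has cone length exactly $m$, as do $\mathbb{RP}^m$,
$\mathbb{CP}^m$ and every product of $m$ spheres of positive dimension.

\subsection{Technical lemmas}
\label{sec:lemmas}

The first lemma is standard.

\begin{lemma}
\label{lem:sublevel}
Let $g$ be a real function on a finite simplicial complex $L$, linear on each simplex.
Then $\{g\leq t\}$ deformation retracts onto $L[S]$, where $S$ is the set of vertices
at which $g\leq t$.
\end{lemma}

\begin{proof}
A point of $\{g\leq t\}$ has positive barycentric weight on $S$. Decrease its other
weights proportionally to zero, renormalizing as they decrease. This homotopy does
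not increase $g$, and it fixes $L[S]$.
\end{proof}

Let $X\subset\euc^n$ be finite. Lift each $v\in X$ to $(v,\abs{v}^2)$, take the lower
faces of the convex hull, and triangulate them without new vertices. Projecting back
gives a \df{Delaunay triangulation} $\Del$ of the convex hull of $X$. It has vertex
set $X$ and dimension at most $n$. The function $\omega$ which is linear on its
simplices and equals $\abs{v}^2$ at each vertex $v$ is convex.

\begin{lemma}
\label{lem:delaunay}
If a ball $B$ meets $X$, then $\Del[X\cap B]$ is contractible.
\end{lemma}

\begin{proof}
Let $B=B(q,r)$ and put $g(y)=\omega(y)-2\,y\cdot q+\abs{q}^2$. This function is convex,
is linear on simplices, and equals $\abs{v-q}^2$ at each vertex $v$. The nonempty
convex set $\{g\leq r^2\}$ deformation retracts onto $\Del[X\cap B]$ by
Lemma~\ref{lem:sublevel}.
\end{proof}

The next lemma turns a cover into a bound on cone length. It uses the space familiar
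from proofs of the nerve theorem, but it assumes nothing about the topology of the
intersections, nor about how many sets meet at a point.

\begin{lemma}
\label{lem:model}
Let $Q$ be a connected compact polyhedron and $D$ a finite simplicial complex of
dimension at most $n$. Suppose that a contractible subpolyhedron $H_v\subseteq Q$ is
given for each vertex $v$ of $D$. For $\lambda\in Q$ put
$A(\lambda)=\{v:\lambda\in H_v\}$. If $D[A(\lambda)]$ is contractible for every
$\lambda$, then $\cl(Q)\leq n$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $D$, let $H_\sigma=\bigcap_{v\in\sigma}H_v$. Consider the
compact polyhedron
\[
  Z=\bigcup_{\sigma\in D}H_\sigma\times\sigma\ \subseteq\ Q\times D .
\]
The fiber of the projection $Z\to Q$ over $\lambda$ is $D[A(\lambda)]$. A surjection of
compact polyhedra whose fibers are contractible polyhedra is a homotopy equivalence, by
Smale's theorem \cite{Smale}. Hence $Z\simeq Q$.

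The image of $Z$ in $D$ is the subcomplex $D'=\{\sigma:H_\sigma\neq\emptyset\}$. It is
connected and contains every vertex. Choose a spanning tree $T$ of $D'$, and a point
$\lambda_e\in H_e$ for each edge $e$ of $T$. Define
\[
  Y_0=\bigcup_v H_v\times\{v\}\ \cup\ \bigcup_{e\in T}\{\lambda_e\}\times e,
  \qquad
  Y_j=Y_0\ \cup\bigcup_{\dim\sigma\leq j}H_\sigma\times\sigma .
\]
Then $Y_0$ consists of contractible pieces joined by arcs in the pattern of a tree, so
it is contractible. Also $Y_n=Z$.

Let $j\geq1$. For each $j$-simplex $\sigma$ of $D'$, choose a vertex $v\in\sigma$ and put
\[
  B_\sigma=(H_\sigma\times\sigma)\cup(H_v\times\{v\}).
\]
Contracting $\sigma$ to $v$ deforms $B_\sigma$ onto $H_v\times\{v\}$, so $B_\sigma$ is
contractible. It meets $Y_{j-1}$ in a nonempty subpolyhedron. The rest of $B_\sigma$
lies over the interior of $\sigma$, and so is disjoint from the other sets
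$B_{\sigma'}$. Thus $Y_j$ is obtained by attaching the $B_\sigma$ to $Y_{j-1}$. By
induction and Lemma~\ref{lem:glue}, $Y_j$ is connected and $\cl(Y_j)\leq j$.
\end{proof}

\subsection{A contractible set for each point}
\label{sec:cover}

Fix a quasi-Rips complex $\Quasi$ of ratio $c$ on $X\subset\euc^n$. A point
$\lambda\in\Quasi$ is a probability vector $(\lambda_x)$ supported on the vertices of a
simplex. Its projection $p(\lambda)=\sum_x\lambda_x x$ is the mean of this distribution.
Its variance is
\[
  V(\lambda)=\sum_x\lambda_x\abs{x-p(\lambda)}^2
  =\tfrac12\sum_{x,y}\lambda_x\lambda_y\abs{x-y}^2
  \leq\frac{c^2}{2}\Bigl(1-\sum_x\lambda_x^2\Bigr).
\]
Consequently, if $\lambda$ is supported on at most $m$ vertices, then
\begin{equation}
\label{eq:variance}
  V(\lambda)\leq c^2\,\frac{m-1}{2m}.
\end{equation}
For each position $v\in X$, define
\begin{equation}
\label{eq:energy}
  f_v(\lambda)=\sum_x\lambda_x\abs{x-v}^2=V(\lambda)+\abs{p(\lambda)-v}^2 .
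\end{equation}
Both expressions will be used. The first shows that $f_v$ is linear on each simplex of
$\Quasi$. The second shows that, for fixed $\lambda$, it depends on $v$ only through a
Euclidean distance.

Let $\Vor(v)$ be the \df{Voronoi cell} of $v$, the convex set of points of $\euc^n$ for
which $v$ is a nearest point of $X$. Define subpolyhedra of $\Quasi$ by
\[
  L_v=\{f_v\leq1\},\qquad P_v=p^{-1}(\Vor(v)),\qquad H_v=L_v\cup P_v .
\]

\begin{lemma}
\label{lem:meet}
Suppose $c\leq c_n$. If a closed simplex $\tau$ of $\Quasi$ meets $P_v$, then it meets
$P_v\cap L_v$.
\end{lemma}

\begin{proof}
Take $q\in p(\tau)\cap\Vor(v)$. Let $q'$ be the point of $p(\tau)$ on the segment from
$q$ to $v$ which is closest to $v$. By convexity $q'\in\Vor(v)$. It suffices to find
$\lambda\in\tau$ with $p(\lambda)=q'$ and $f_v(\lambda)\leq1$.

Suppose $q'=v$. By Carath\'eodory's theorem, $q'=p(\lambda)$ for some $\lambda\in\tau$
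supported on at most $n+1$ vertices. Then
\[
  f_v(\lambda)=V(\lambda)\leq c^2\,\frac{n}{2(n+1)}\leq1,
\]
because $c^2\leq4$ for $n=1$ and $c^2\leq2$ for $n\geq2$.

Suppose $q'\neq v$. Then $q'$ is on the boundary of $p(\tau)$ in $\euc^n$, so it lies in
a supporting hyperplane. Carath\'eodory's theorem in that hyperplane gives
$q'=p(\lambda)$ with $\lambda\in\tau$ supported on at most $n$ vertices. None of these
vertices is closer to $q'$ than $v$ is, so $\abs{q'-v}^2\leq V(\lambda)$. By
\eqref{eq:variance} and \eqref{eq:energy},
\[
  f_v(\lambda)\leq2V(\lambda)\leq c^2\,\frac{n-1}{n}\leq1 .\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:contractible}
If $c\leq c_n$, then each $H_v$ is contractible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sublevel}, $L_v$ deformation retracts onto $\Quasi[X\cap B(v,1)]$. A
vertex at position $v$ is adjacent to all the other vertices of this flag complex, which
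is therefore a cone. So $L_v$ is contractible.

For each closed simplex $\tau$, the sets $P_v\cap L_v\cap\tau$ and $P_v\cap\tau$ are
convex. By Lemma~\ref{lem:meet}, they are either both empty or both nonempty. The
inclusion of the first in the second is thus a homotopy equivalence. An intersection of
simplices is a simplex or is empty, so the gluing lemma for homotopy equivalences,
applied one simplex at a time, shows that $P_v\cap L_v\hookrightarrow P_v$ is a homotopy
equivalence. These are polyhedra, so $P_v$ deformation retracts onto $P_v\cap L_v$.
Hence $H_v$ deformation retracts onto $L_v$.
\end{proof}

\section{Cone length in $\euc^n$}
\label{sec:main}

We can now prove the main obstruction.

\begin{theorem}
\label{thm:main}
Every connected quasi-Rips complex in $\euc^n$ of ratio $c\leq c_n$ has cone length at
most $n$.
\end{theorem}

\begin{proof}
Let $\Quasi$ be such a complex, and let $\Del$ be a Delaunay triangulation of the set $X$
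of positions of its vertices. We apply Lemma~\ref{lem:model} to $\Del$ and the sets $H_v$,
which are contractible by Proposition~\ref{prop:contractible}.

Fix $\lambda\in\Quasi$, and let $\rho$ be the distance from $p(\lambda)$ to $X$. By
\eqref{eq:energy}, $\lambda\in L_v$ exactly when $\abs{p(\lambda)-v}^2\leq1-V(\lambda)$.
By definition, $\lambda\in P_v$ exactly when $\abs{p(\lambda)-v}\leq\rho$. Therefore
\[
  A(\lambda)=X\cap B(p(\lambda),r),\qquad r^2=\max\{1-V(\lambda),\ \rho^2\}.
\]
This set contains a nearest point to $p(\lambda)$, so $\Del[A(\lambda)]$ is contractible
by Lemma~\ref{lem:delaunay}. Since $\dim\Del\leq n$, the theorem follows.
\end{proof}

The intersections $H_\sigma$ in this proof may be very complicated, and they account for
the homology of $\Quasi$ in high degrees. They affect the bases of the cones, but not the
number of cones.

\section{Realization by quasi-Rips complexes}
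\label{sec:realize}

The converse rests on a combinatorial lemma. Its case $n=1$ is the known fact that every
suspension is the independence complex of a bipartite graph \cite{NR}. The general case
uses the same device, and is close to Barmak's comparison of strong category with
chromatic number \cite{Barmak}. We include a full proof.

\begin{lemma}
\label{lem:cliques}
If $\cl(K)\leq n$, then $K$ is homotopy equivalent to a finite flag complex whose vertex
set is partitioned into $n+1$ simplices.
\end{lemma}

\begin{proof}
For $n=0$ take a point. By induction, we may assume that $K$ is the mapping cone of a map
$f\colon A\to L$, where $L$ is a flag complex whose vertices are partitioned into $n$
simplices. After subdividing $A$, we may take $f$ to be simplicial.

We first make $f$ an inclusion. Let $L'$ have the disjoint union of the vertex sets of $L$
and $A$ as its vertex set. Let $r$ be the identity on vertices of $L$ and equal to $f$ on
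vertices of $A$. Declare a set to be a simplex of $L'$ when its image under $r$ is a simplex
of $L$. Then $L'$ is a flag complex, and the preimages of the $n$ given simplices partition
its vertices into $n$ simplices. The retraction $r\colon L'\to L$ is contiguous to the
identity of $L'$, so it is a homotopy equivalence. Moreover $A$ is a subcomplex of $L'$, and
$r|_A=f$.

Now add a vertex $w_s$ for each simplex $s$ of $A$. Join it to the vertices of $s$ and to
all the other new vertices. Let $L''$ be the resulting flag complex. Its vertices are
partitioned into $n+1$ simplices. Let $B$ be the union of the closed stars of the new
vertices. Then $L''=L'\cup B$ and $L'\cap B=A$. Any intersection of these stars is a cone,
with any one of the corresponding new vertices as apex. By the nerve theorem
\cite[Theorem 10.6]{Bjorner}, $B$ is contractible. As in Lemma~\ref{lem:glue}, it follows
that $L''\simeq L'\cup CA\simeq K$.
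\end{proof}

Let $N_n(c)$ be the largest number of points in $\euc^n$ whose pairwise distances all lie in
the open interval $(1,c)$. A regular simplex shows that $N_n(c)\geq n+1$ for every $c>1$.

\begin{proposition}
\label{prop:realize}
If $c>1$ and $\cl(K)<N_n(c)$, then $K$ is homotopy equivalent to a quasi-Rips complex of
ratio $c$ in $\euc^n$.
\end{proposition}

\begin{proof}
Take $\cl(K)+1$ points with pairwise distances in $(1,c)$. Surround them by balls of
diameter less than $1$, so small that distances between different balls still lie in
$(1,c)$. Take the flag complex of Lemma~\ref{lem:cliques}, and place the vertices of each
part at distinct points of one ball. Pairs in the same ball are edges, as required. All
other pairs lie in the range of uncertainty.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the classification.

\begin{theorem}
\label{thm:class}
Let $n\geq1$ and $1<c\leq c_n$. A connected finite complex $K$ is homotopy equivalent to a
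quasi-Rips complex of ratio $c$ in $\euc^n$ if and only if $\cl(K)\leq n$.
\end{theorem}

On the line, one obtains exactly the suspensions. In the plane, one obtains every connected
finite $2$-complex, and hence every finitely presented group, without the free factor needed
in \cite[Theorem 4.1]{CDEG}. One also obtains $\mathbb{CP}^2$ and every product of two spheres
of positive dimension. One does not obtain $T^3$, $\mathbb{RP}^3$ or $\mathbb{CP}^3$.

Larger ratios allow more cones, but only boundedly many.

\begin{proposition}
\label{prop:large}
For $c>1$, the greatest cone length of a connected quasi-Rips complex of ratio $c$ in $\euc^n$
lies between $N_n(c)-1$ and $N_n(c+2)-1$. For fixed $n$ it therefore has order $c^n$ as
$c\to\infty$.
\end{proposition}

\begin{proof}
The lower bound follows by applying Proposition~\ref{prop:realize} to a torus.

For the upper bound, let $\Quasi$ be such a complex and put $N=N_n(c+2)$. Choose a maximal set
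$S$ of vertices at pairwise distances greater than $1$. Partition the vertices into sets $X_v$,
for $v\in S$, with $v\in X_v\subseteq B(v,1)$. If a simplex meets several of these sets, their
centers have pairwise distances in $(1,c+2]$. A slight contraction puts those distances in
$(1,c+2)$, so there are at most $N$ centers.

Let $H'_v$ be the set of points of $\Quasi$ with total weight at least $1/N$ on $X_v$. By
Lemma~\ref{lem:sublevel}, it deformation retracts onto the cone $\Quasi[X_v]$. Every point of
$\Quasi$ lies in at least one and at most $N$ of the sets $H'_v$. Apply Lemma~\ref{lem:model},
with $D$ the $(N-1)$-skeleton of the full simplex on $S$. Finally, $N_n(c)$ has order $c^n$ by a
volume comparison.
\end{proof}

\begin{corollary}
\label{cor:sharp}
Theorem~\ref{thm:main} fails for $n=1$ when $c>2$, and for $n\geq2$ when
$c^2>1+1/\lfloor n/2\rfloor$. In particular $c_1=2$ and $c_2=\sqrt2$ are best possible.
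\end{corollary}

\begin{proof}
It suffices to show that $N_n(c)\geq n+2$. For $n=1$, use three equally spaced points. For
$n\geq2$, let $a=\lfloor n/2\rfloor$ and $b=n-a$. Place regular simplices of side $1$ and
dimensions $a$ and $b$ in orthogonal subspaces, both centered at the origin. The squared distance
from a vertex of one to a vertex of the other is
\[
  \frac{a}{2(a+1)}+\frac{b}{2(b+1)},
\]
which lies between $a/(a+1)$ and $1$. Rescale these $n+2$ points so that their least distance is
slightly greater than $1$.
\end{proof}

The planar threshold $\sqrt2$ is the same ratio that appears in geometric routing with uncertain
links \cite{Barriere,Kuhn}.

\section{Rips complexes in $\euc^n$}
\label{sec:rips}

We now remove the uncertainty. A Rips complex is a quasi-Rips complex of ratio $1$, so
Theorem~\ref{thm:main} applies to it.

\begin{corollary}
\label{cor:rips}
Let $X\subseteq\euc^n$.
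\begin{enumerate}
\item
If $X$ is finite, then each component of $\Rips(X)$ has cone length at most $n$. The value $n-1$
is attained.
\item
For arbitrary $X$, every product of $n+1$ classes of positive degree in the cohomology of
$\Rips(X)$ with field coefficients is zero.
\end{enumerate}
\end{corollary}

\begin{proof}
The bound in (1) is Theorem~\ref{thm:main}. The torus $T^{n-1}$ embeds piecewise linearly in
$\euc^n$, so it is homotopy equivalent to a Rips complex in $\euc^n$ by \cite[Theorem II]{AFV}.

For (2), every homology class is carried by $\Rips(X')$ for some finite $X'\subseteq X$. The
product vanishes on $\Rips(X')$ by (1) and Lemma~\ref{lem:cup}. Over a field, a cohomology class
that vanishes on all homology classes is zero.
\end{proof}

Part (2) applies, for instance, to the Rips complexes of the sphere $S^{n-1}$ at every scale.

In applications, $n$ is often the intrinsic dimension of a data set, and noise scatters the data
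into a much larger space. For such point sets, ordinary Rips complexes obey the full
classification.

\begin{theorem}
\label{thm:flat}
Let $0<\delta\leq1/(2\sqrt{n+1})$, and let $K$ be a connected finite complex. The following are
equivalent.
\begin{enumerate}
\item
$K\simeq\Rips(X)$ for a finite set $X$ lying within distance $\delta$ of an $n$-plane in some
Euclidean space.
\item
$\cl(K)\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and write $x'$ for the orthogonal projection of $x$ to the $n$-plane. Then
\[
  \abs{x'-y'}^2\leq\abs{x-y}^2\leq\abs{x'-y'}^2+4\delta^2 .
\]
After rescaling, $\Rips(X)$ is a quasi-Rips complex on the projected points, of ratio
$(1-4\delta^2)^{-1/2}\leq\sqrt{(n+1)/n}\leq c_n$. Theorem~\ref{thm:main} gives (2).

Assume (2). Let $L\simeq K$ be the flag complex of Lemma~\ref{lem:cliques}, with $m\geq2$ vertices
and adjacency matrix $M$. The matrix $\delta^2(I+M/m)$ is positive definite, so it is the Gram
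matrix of vectors $w_x\in\euc^m$ of length $\delta$. Choose a regular simplex $u_0,\dots,u_n$ in
$\euc^n$ with squared side $1-2\delta^2+\delta^2/m$. Place each vertex $x$ of the $i$th part at
$(u_i,w_x)$.

Two vertices in the same part are at positive distance less than $1$. For vertices in different
parts, the squared distance is $1-\delta^2/m$ if they are adjacent in $L$, and $1+\delta^2/m$ if
not. So the Rips complex of these points is $L$.
\end{proof}

The bound on products survives bending the plane. The \df{reach} of a submanifold $M$ is the
supremum of the $\tau$ such that every point at distance less than $\tau$ from $M$ has a unique
nearest point in $M$. If the reach is at least $\tau$, the nearest-point map $\pi$ is continuous
on that neighborhood and $y-\pi(y)$ is normal to $M$ at $\pi(y)$. Moreover, for $q,m\in M$, the
component of $m-q$ normal to $M$ at $q$ has length at most $\abs{m-q}^2/(2\tau)$
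\cite[Theorems 4.8 and 4.18]{Federer}.

\begin{proposition}
\label{prop:curved}
Let $M$ be a closed smooth $n$-dimensional submanifold of a Euclidean space, with $n\geq1$ and
reach at least $\tau$. Let $X$ be any finite set within distance $\delta$ of $M$, and suppose that
\[
  \delta+\frac4\tau\ \leq\ \eta:=\frac{1}{2\sqrt{n+1}} .
\]
Then every product of $n+1$ cohomology classes of positive degree in $\Rips(X)$ is zero.
\end{proposition}

\begin{proof}
Let $\lambda\in\Rips(X)$ and let $x$ be a vertex in its support. Choose $m\in M$ with
$\abs{x-m}\leq\delta$. Then $\abs{p(\lambda)-m}\leq1+\delta<\sqrt2<\tau$. So $g=\pi\circ p$ is
defined on $\Rips(X)$, and $q=g(\lambda)$ satisfies $\abs{m-q}<2\sqrt2$. Write $x-q=y_x+z_x$, with
$y_x$ tangent and $z_x$ normal to $M$ at $q$. Then $\abs{z_x}\leq\delta+4/\tau\leq\eta$.

Since $p(\lambda)-q$ is normal, $\sum\lambda_xy_x=0$. Carath\'eodory's theorem in the tangent space
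gives a probability vector $\lambda'$, on at most $n+1$ vertices in the support of $\lambda$, with
$\sum\lambda'_xy_x=0$. As in \eqref{eq:variance},
\[
  \sum_x\lambda'_x\abs{y_x}^2\leq\frac{n}{2(n+1)} .
\]
Now fix $q$ in the image of $g$. Among all vertices in the supports of points of $g^{-1}(q)$, choose
$v$ minimizing $\abs{y_v}$. Then $\abs{y_v}^2\leq n/(2(n+1))$. For each $\lambda\in g^{-1}(q)$,
\[
  \sum_x\lambda'_x\abs{x-v}^2
  =\sum_x\lambda'_x\abs{y_x}^2+\abs{y_v}^2+\sum_x\lambda'_x\abs{z_x-z_v}^2
  \leq\frac{n}{n+1}+4\eta^2=1 .
\]
So the whole fiber $g^{-1}(q)$ lies in the open set $O_v$ of points with positive weight on
$X\cap B(v,1)$. This set deformation retracts onto a cone with apex $v$.

By compactness, every point of $M$ has a neighborhood whose preimage lies in some $O_v$. Take a fine
triangulation of $M$, and sort the open vertex stars of its barycentric subdivision by the dimension
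of the corresponding simplex. This gives $n+1$ families of pairwise disjoint open sets, each with
preimage inside some $O_v$. Pulling back the union of each family, we cover $\Rips(X)$ by $n+1$ open
sets on each of which all classes of positive degree vanish. The conclusion follows from relative cup
products, as in Lemma~\ref{lem:cup}.
\end{proof}

No density is required of $X$ here. A nonzero product of $k$ classes thus certifies that the data do
not lie near such a manifold of dimension less than $k$. The mere presence of homology in a high
degree certifies nothing of the kind.

Finally, a small example shows why the shadow could not serve in place of the Delaunay triangulation.
The projection can lose $\pi_1$ already in $\euc^3$, the case left open in \cite{CDEG,AFV}.

\begin{proposition}
\label{prop:six}
There are six points in $\euc^3$ whose Rips complex is homotopy equivalent to a circle and whose shadow
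is contractible.
\end{proposition}

\begin{proof}
Let $h=0.355$ and $k=0.505$, and take
\[
  a^\pm=(\pm\tfrac12,0,h),\qquad b^\pm=(0,\pm\tfrac12,-h),\qquad x^\pm=(0,0,\pm k).
\]
The pairs $a^+a^-$ and $b^+b^-$ are edges. No $a$ is adjacent to a $b$, because $\frac12+4h^2>1$, and
$x^+$ is not adjacent to $x^-$. Both $x^\pm$ are adjacent to the other four points, because
$\frac14+(h+k)^2<1$. So the Rips complex is the suspension of two disjoint edges. Its shadow is the
union of the two quadrilaterals $x^+a^+x^-a^-$ and $x^+b^+x^-b^-$. Both are convex and contain the
origin.
\end{proof}

\section{Conclusion}
\label{sec:conclusions}

Small uncertainty can make the fundamental group of a planar Rips complex arbitrary, and can make its
homology arbitrarily complicated. Theorem~\ref{thm:class} shows that cone length is still bounded by the
ambient dimension, and that there is no other restriction on the homotopy type.

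Three questions are not settled here.
\begin{enumerate}
\item
Is the greatest cone length of an ordinary Rips complex in $\euc^n$ equal to $n-1$ or to $n$? In
particular, is $T^n$ ever homotopy equivalent to a Rips complex in $\euc^n$? For $n=2$ the torus is
excluded by the freeness theorem of \cite{CDEG}. By Theorem~\ref{thm:class}, any general improvement to
$n-1$ must use the exactness of the distance threshold.
\item
For $n\geq3$, what is the largest ratio for which Theorem~\ref{thm:main} holds? Its square lies between
$1+1/(n-1)$ and $1+1/\lfloor n/2\rfloor$.
\item
Is the condition $\cl(K)<N_n(c)$ of Proposition~\ref{prop:realize} necessary for every $c>1$? This would
extend the classification to all levels of uncertainty.
\end{enumerate}

\end{document}
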